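\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\trace}{\mathrm{tr}\,}
\newcommand{\define}{\coloneqq}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Yule's ``nonsense correlation'' without It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1926, Yule noticed that the empirical correlation of two independent random walks is often far from zero. In 2019, Ernst, Rogers and Zhou computed the moments of its limit $\rho$ up to order 16. Their main theorem expresses the Laplace transform of a quadratic functional of a Gaussian diffusion through a matrix Riccati system. Its proof shows first that the solution of the system stays positive-definite and does not explode, and then verifies the formula by It\^o calculus. We give a proof in which neither stage is needed. When the functional involves finitely many times, the theorem reduces to the fact that covariances add under convolution of normal densities. Bounded convergence then gives the general case, and with it the existence of the Riccati solution. The hypotheses are weaker than the original ones. We conclude by deriving the integrals for all moments of $\rho$.
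\end{abstract}

\section{Introduction}

How much machinery is needed to find the moments of the empirical correlation of two independent Wiener processes? The problem goes back to Yule \cite{yule}, who observed that the correlation coefficient of two independent random walks is widely dispersed. Phillips \cite{phil} identified its weak limit $\rho$, and in 2017 Ernst, Shepp and Wyner \cite{ESW} found the variance of $\rho$. Ernst, Rogers and Zhou \cite{ERZ} then obtained an integral for every moment, and evaluated these integrals up to order 16. An exact expression for the density has recently been given by Pillai \cite{pillai}.

Let us fix notation. We write $\bbM^d$ for the real $d\times d$ matrices. For a continuous $\R^d$-valued process $(X_t)_{0\le t\le T}$, put
\begin{equation}\label{eq:Y}
\bar X\define\frac1T\int_0^T X_s\,ds,\qquad
Y\define\int_0^T (X_s-\bar X)(X_s-\bar X)^\top ds .
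\end{equation}
When $d=2$, the empirical correlation is $\rho\define Y_{12}/\sqrt{Y_{11}Y_{22}}$, and Yule's case is that of planar Brownian motion. The entries of $Y$ are quadratic in the path. Accordingly, the main theorem of \cite{ERZ} (Theorem 1 there)\footnote{Numbered references to \cite{ERZ} are to the arXiv version.} is a formula for the Laplace transform of a quadratic functional of a Gaussian diffusion.

Such formulas begin with Cameron and Martin \cite{CM}. They have been proved by several methods, among them:
\begin{enumerate}
\item It\^o's formula, with or without Girsanov's theorem; see \cite{ERZ,kurisaki,LS,RS,yashin};
\item linear filtering; see \cite{KLB};
\item Fredholm determinants and resolvents; see \cite{AJ,ESW};
\item discretization of time; see \cite{GY,montroll}.
\end{enumerate}
The first method gives the shortest earlier proofs known to us. It is a verification, so a solution of the Riccati equation on the whole interval must be supplied beforehand, by a separate argument as in \cite{ERZ} or by citation as in \cite{kurisaki}. The second rests on the filtering equations, and the third on operator theory. The fourth is elementary, but in its classical form it produces a difference equation, whose solution must then be shown to approach that of a differential equation.

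Our proof descends from the fourth method, and its ingredients are old. Alternating Gaussian convolution with multiplication by a potential is the product formula of Trotter \cite{trotter} and Nelson \cite{nelson}. That both operations preserve exponentials of quadratics underlies Jacobson's discrete-time recursion \cite{jacobson}. The corresponding splitting of the Riccati equation has been used both for existence \cite{temam} and for computation \cite{HSA}. What we add is an arrangement of these ingredients that needs no error analysis. We discretize the functional but leave the starting time continuous, so the approximations satisfy the integrated Riccati equation \emph{exactly}, with slightly altered data. They converge because they are expectations along a continuous path. The differential equation is then read off from the expectation, and its solution never has to be constructed separately.

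In order of importance, the paper contains the following.
\begin{enumerate}
\item A proof of the main theorem of \cite{ERZ}, including global existence for the Riccati system, from convolution of normal densities and bounded convergence (Theorem \ref{thm1}).
\item The removal of the assumption that the quadratic form is invertible, here and for linear drifts (Theorem \ref{thm2}). The zero terminal cost needed for $\rho$ is thus covered directly.
\item A short passage from the theorem to all moments of $\rho$, with a recursion in place of symbolic differentiation (Sections \ref{sec:mom} and \ref{sec:ex}).
\end{enumerate}

\section{Quadratic functionals by Gaussian convolution}\label{sec:QF}

Let $\sigma:[0,T]\to\bbM^d$ be bounded and measurable, let $\Sigma=\sigma\sigma^\top$, and let
\begin{equation}\label{eq:sde0}
dX=\sigma\,dW
\end{equation}
for a $d$-dimensional Brownian motion $W$. We shall use only that $X$ has continuous paths and independent increments, with $X_u-X_t\sim N(0,\int_t^u\Sigma(s)\,ds)$. Conditioning on $X_t=x$ means replacing $X_s$ by $x+X_s-X_t$ for $s\ge t$. Since coefficients are merely measurable, differential equations are understood in integrated form.

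\begin{theorem}\label{thm1}
Let $Q:[0,T]\to\bbM^d$ and $z:[0,T]\to\R^d$ be bounded and measurable, with $Q$ symmetric. Assume that the cost
\[
\ell_s(x)\define\half\, x\cdot Q(s)x+z(s)\cdot x
\]
is bounded below on $[0,T]\times\R^d$, and set
\begin{equation}\label{eq:F}
F(t,x)\define E\left[\exp\left\{-\int_t^T\ell_s(X_s)\,ds-\ell_T(X_T)\right\}\,\middle|\,X_t=x\right].
\end{equation}
Then the system
\begin{equation}\label{eq:ode}
\dot V=V\Sigma V-Q,\qquad
\dot b=V\Sigma b-z,\qquad
2\dot\gamma=b^\top\Sigma b-\trace(V\Sigma),
\end{equation}
with $V(T)=Q(T)$, $b(T)=z(T)$, $\gamma(T)=0$, has exactly one solution on $[0,T]$, and
\begin{equation}\label{eq:form}
F(t,x)=\exp\left\{-\half\, x\cdot V(t)x-b(t)\cdot x-\gamma(t)\right\}.
\end{equation}
\end{theorem}

In \cite[Theorem 1]{ERZ}, $Q$ is positive-definite with bounded inverse. In that case $\ell\ge-\half z\cdot Q^{-1}z$ is bounded below, so that result is contained in this one. Note also that our hypothesis forces each $Q(s)$ to be non-negative definite.

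\begin{proof}
Uniqueness follows from Gronwall's inequality, as the right-hand sides of \eqref{eq:ode} are locally Lipschitz, uniformly in time. Let $\cP$ be the space of polynomials on $\R^d$ of degree at most two, and define $H_s:\cP\to\cP$ by
\[
H_sp\define\half\,\trace\bigl(\Sigma(s)\nabla^2p\bigr)-\half\,\nabla p\cdot\Sigma(s)\nabla p .
\]
It suffices to show that $q_t\define-\log F(t,\cdot)$ lies in $\cP$ and satisfies
\begin{equation}\label{eq:star}
q_t=\ell_T+\int_t^T\ell_s\,ds+\int_t^T H_sq_s\,ds .
\end{equation}
Indeed, on writing $q_t(x)=\half x\cdot V(t)x+b(t)\cdot x+\gamma(t)$ with $V$ symmetric, the coefficients of \eqref{eq:star} give \eqref{eq:ode} and its terminal conditions.

\medskip\noindent
(i) \emph{A cost paid at one time.} Fix $u\le T$ and $p\in\cP$ with positive-definite Hessian $A$. For $t\le u$ define $p_t$ by $e^{-p_t(x)}=E\,e^{-p(x+X_u-X_t)}$. The function $e^{-p}$ is a multiple of a normal density $N(m,A^{-1})$, and covariances add under convolution. Hence
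\[
p_t(x)=\half(x-m)\cdot A_t(x-m)-\half\log\det A_t+c,\qquad
A_t\define\Bigl(A^{-1}+\int_t^u\Sigma(s)\,ds\Bigr)^{-1},
\]
with $c$ constant and $A_t$ positive-definite. Differentiating the inverse gives $\dot A_t=A_t\Sigma(t)A_t$, so $\log\det A_t$ has derivative $\trace(A_t^{-1}\dot A_t)=\trace(\Sigma(t)A_t)$. Since $\nabla p_t=A_t(x-m)$, we have $\dot p_t=-H_tp_t$, that is,
\begin{equation}\label{eq:one}
p_t=p+\int_t^uH_sp_s\,ds .
\end{equation}

\medskip\noindent
(ii) \emph{Costs paid at finitely many times.} Let $\lfloor s\rfloor$ and $\lceil s\rceil$ denote $s$ rounded down and up to a multiple of $h=T/n$. Put $\ell^n_T(x)=\ell_T(x)+|x|^2/n$, and postpone each cost to the next grid point:
\[
J^n_t(x)\define\int_{\lfloor t\rfloor}^T\ell_s(x+X_{\lceil s\rceil}-X_t)\,ds+\ell^n_T(x+X_T-X_t).
\]
We claim that $q^n_t\define-\log E\,e^{-J^n_t}$ lies in $\cP$, has positive-definite Hessian, and satisfies
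\begin{equation}\label{eq:starn}
q^n_t=\ell^n_T+\int_{\lfloor t\rfloor}^T\ell_s\,ds+\int_t^TH_sq^n_s\,ds .
\end{equation}
This is clear at $t=T$. Suppose it holds on $[u,T]$ for a grid point $u>0$, and let $u-h\le t<u$. Then
\[
J^n_t(x)=\int_{u-h}^u\ell_s(y)\,ds+J^n_u(y)\qquad\text{at }y=x+X_u-X_t,
\]
and the random function $J^n_u$ is independent of $X_u-X_t$. So $q^n_t$ is the polynomial $p_t$ of step (i) for $p=q^n_u+\int_{u-h}^u\ell_s\,ds$, and \eqref{eq:one} extends the claim to $[u-h,T]$.

\medskip\noindent
(iii) \emph{The limit.} Let $D=\max_{s,t}|X_s-X_t|<\infty$. By the hypotheses on $\ell$, there is a constant $K$ such that
\[
-K\le J^n_t(x)\le K(1+|x|+D)^2\qquad\text{for all }n,t,x .
\]
Thus $0<E\,e^{-K(1+|x|+D)^2}\le e^{-q^n_t(x)}\le e^K$, so for each $x$ the numbers $q^n_t(x)$ are bounded in $(n,t)$. By continuity of the paths, $J^n_t(x)$ tends to the total cost in \eqref{eq:F}, and bounded convergence gives $q^n_t(x)\to q_t(x)$.

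The coefficients of a polynomial in $\cP$ are fixed linear combinations of its values at finitely many fixed points. Therefore $q_t\in\cP$, and the coefficients of $q^n_t$ converge to those of $q_t$, boundedly in $(n,t)$. Bounded convergence now turns \eqref{eq:starn} into \eqref{eq:star}.
\end{proof}

The proof of \eqref{eq:star} is unchanged if $\ell_s$ also has a bounded measurable constant term. With this in mind we can add a linear drift, using the same change of variables as \cite{ERZ}.

\begin{theorem}\label{thm2}
Let $B:[0,T]\to\bbM^d$ and $\delta:[0,T]\to\R^d$ be bounded and measurable. If \eqref{eq:sde0} is replaced by $dX=\sigma\,dW+(BX+\delta)\,dt$, then Theorem \ref{thm1} holds with \eqref{eq:ode} replaced by
\begin{equation}\label{eq:ode2}
\begin{aligned}
\dot V&=V\Sigma V-(VB+B^\top V)-Q,\\
\dot b&=(V\Sigma-B^\top)b-V\delta-z,\\
2\dot\gamma&=b^\top\Sigma b-\trace(V\Sigma)-2\delta^\top b .
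\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Let $g_t(y)=\Phi_ty+m_t$ be the solution of $\dot x=Bx+\delta$ with $x(0)=y$. The functions $\Phi$, $\Phi^{-1}$ and $m$ are Lipschitz. By variation of constants, $X_t=g_t(\tilde X_t)$, where $d\tilde X=\Phi^{-1}\sigma\,dW$. Put $q_t=-\log F(t,\cdot)$, and apply \eqref{eq:star} to $\tilde X$ with the costs $\ell_s\circ g_s$. We find that $\tilde q_t=q_t\circ g_t$ lies in $\cP$, that $q_T=\ell_T$, and that
\[
-\partial_t\tilde q_t=\ell_t\circ g_t+\tilde H_t\tilde q_t,
\]
where $\tilde H$ is formed with $\Phi^{-1}\Sigma(\Phi^{-1})^\top$ in place of $\Sigma$. The chain rule gives
\[
\tilde H_t\tilde q_t=(H_tq_t)\circ g_t,\qquad
\partial_t\tilde q_t=\bigl(\dot q_t+(Bx+\delta)\cdot\nabla q_t\bigr)\circ g_t .
\]
Hence $-\dot q_t=\ell_t+H_tq_t+(Bx+\delta)\cdot\nabla q_t$, and equating coefficients yields \eqref{eq:ode2}. Uniqueness follows as before.
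\end{proof}

\begin{remark}
The proof in \cite{ERZ} starts from a local solution of the Riccati equation. It shows by a first-exit argument that $V$ stays positive-definite, excludes explosion, and bounds $V^{-1}$. It then applies It\^o's formula and passes from a local martingale to a martingale. None of these steps occurs above. We differentiate only an explicit normal density, and the only bound needed for existence is the crude one on $J^n_t$.
\end{remark}

\begin{remark}
The term $|x|^2/n$ serves to make $e^{-p}$ integrable in step (i), and may be dropped when $Q(T)$ is positive-definite. It is the perturbation of \cite[Remark 1]{ERZ}, which here requires no separate passage to the limit.
\end{remark}

\begin{remark}
The last term of \eqref{eq:ode2} is printed in \cite[Theorem 2]{ERZ} without the factor $2$. To see that the factor is needed, take $\sigma=B=0$ and $Q=I$, with $z$ and $\delta$ constant. The path from $0$ at time $t$ is $(s-t)\delta$, and direct substitution gives $\dot\gamma(T)=-\delta^\top z$. The examples in \cite{ERZ} have $\delta=0$ and are unaffected.
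\end{remark}

\section{From the transform to the moments of $\rho$}\label{sec:mom}

From now on $d=2$. For a positive-definite symmetric matrix $S=(s_{ij})$, and $Y$ as in \eqref{eq:Y}, write
\[
\phi(S)=\phi(s_{11},s_{12},s_{22})\define E\exp\{-\half\trace(SY)\}.
\]
The next statement is \cite[Proposition 1]{ERZ}, an instance of a standard device for moments of ratios \cite{cressie}. We include the usual proof for completeness.

\begin{proposition}\label{prop1}
If $Y_{11}$ and $Y_{22}$ are almost surely positive, then for every integer $k\ge1$,
\[
E\rho^k=\frac{(-1)^k}{2^k\,\Gamma(k/2)^2}\int_0^\infty\!\!\int_0^\infty
(vw)^{k/2-1}\,\frac{\partial^k\phi}{\partial s_{12}^k}(v,0,w)\,dv\,dw .
\]
\end{proposition}

\begin{proof}
If $v,w>0$ and $s_{12}^2<vw$, then $|s_{12}Y_{12}|\le\half(vY_{11}+wY_{22})$ by the Cauchy--Schwarz inequality. We may therefore expand $e^{-s_{12}Y_{12}}$ under the expectation, which gives
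\[
(-1)^k\frac{\partial^k\phi}{\partial s_{12}^k}(v,0,w)=E\bigl[Y_{12}^k\,e^{-vY_{11}/2}\,e^{-wY_{22}/2}\bigr].
\]
Now apply $\int_0^\infty v^{k/2-1}e^{-vy/2}\,dv=2^{k/2}\Gamma(k/2)\,y^{-k/2}$ in each variable. Fubini's theorem applies because $|\rho|\le1$.
\end{proof}

\section{Example: Brownian motion}\label{sec:ex}

Let $X=W$ be planar Brownian motion. By scaling we may take $T=1$. In Theorem \ref{thm1} choose $z=0$, $Q(t)=S$ for $t<1$, and $Q(1)=0$. With $\Theta=S^{1/2}$, the solution of \eqref{eq:ode} is
\[
V(t)=\Theta\tanh\bigl((1-t)\Theta\bigr),\qquad b=0,\qquad
\gamma(t)=\half\log\det\cosh\bigl((1-t)\Theta\bigr).
\]
The authors of \cite{ERZ} center the path by averaging over $z$ with a Gaussian weight. For Brownian motion one may instead integrate over the starting point. Since
\[
\int_0^1(x+W_s)\cdot S(x+W_s)\,ds=(x+\bar W)\cdot S(x+\bar W)+\trace(SY),
\]
definition \eqref{eq:F} gives $\int_{\R^2}F(0,x)\,dx=2\pi(\det S)^{-1/2}\phi(S)$. By \eqref{eq:form}, the same integral equals $2\pi(\det V(0))^{-1/2}e^{-\gamma(0)}$. Comparing the two, and using Euler's product for $\sinh$, we recover the transform of \cite{ERZ,ESW}:
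\begin{equation}\label{eq:phi}
\phi(S)=\det\bigl(\Theta^{-1}\sinh\Theta\bigr)^{-1/2}
=\prod_{j\ge1}\det\Bigl(I+\frac{S}{j^2\pi^2}\Bigr)^{-1/2}.
\end{equation}

The derivatives required by Proposition \ref{prop1} can be read from this product. (A similar extraction of coefficients is used in \cite[Proposition 7]{pillai} for the eccentricity of $Y$.) For $v,w>0$ put
\[
\psi(v)=\Bigl(\frac{\sqrt v}{\sinh\sqrt v}\Bigr)^{1/2},\qquad
a_j=(j^2\pi^2+v)(j^2\pi^2+w),\qquad
\tau_i=\sum_{j\ge1}a_j^{-i},
\]
and define $c_m=c_m(v,w)$ by
\begin{equation}\label{eq:rec}
c_0=1,\qquad c_m=\frac1{2m}\sum_{i=1}^m\tau_i\,c_{m-i}\quad(m\ge1).
\end{equation}

\begin{proposition}\label{prop2}
For two independent Wiener processes, the odd moments of $\rho$ vanish, and for $m\ge1$,
\[
E\rho^{2m}=\frac{(2m)!}{4^m\,((m-1)!)^2}\int_0^\infty\!\!\int_0^\infty
(vw)^{m-1}\,\psi(v)\,\psi(w)\,c_m(v,w)\,dv\,dw .
\]
\end{proposition}

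\begin{proof}
Evaluating the $2\times2$ determinants in \eqref{eq:phi} gives $\phi(v,s_{12},w)=\psi(v)\psi(w)\,C(s_{12}^2)$, where
\[
C(y)=\prod_{j\ge1}(1-y/a_j)^{-1/2}=\exp\Bigl\{\sum_{i\ge1}\frac{\tau_i\,y^i}{2i}\Bigr\},\qquad |y|<a_1 .
\]
Since $2yC'(y)=C(y)\sum_{i\ge1}\tau_iy^i$, the Taylor coefficients of $C$ are given by \eqref{eq:rec}. At $s_{12}=0$, the odd derivatives of $\phi$ in $s_{12}$ therefore vanish, and the derivative of order $2m$ is $(2m)!\,\psi(v)\psi(w)\,c_m$. Now apply Proposition \ref{prop1}.
\end{proof}

For $m\le8$ these are the integrals evaluated numerically in \cite[Table 1]{ERZ}, beginning with $E\rho^2\approx0.240522$ and $E\rho^4\approx0.109177$. We have not repeated that quadrature.

\end{document}
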